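\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\inv}{\mathsf{inv}}
\newcommand{\coinv}{\mathsf{coinv}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\AO}{\mathsf{AO}}
\newcommand{\PF}{\mathsf{PF}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\Col}{\mathsf{C}}
\newcommand{\LLT}{\mathrm{LLT}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bq}{\mathbf{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{restatedinner}{Theorem}
\newenvironment{restated}[1]{%
  \renewcommand\therestatedinner{#1}\restatedinner}{\endrestatedinner}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
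\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Chromatic functions, chordal graphs and parking functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An identity of Carlsson and Mellit turns the chromatic quasisymmetric function of a unit interval graph into a unicellular LLT symmetric function by means of a plethystic substitution. D'Adderio, Riccardi and Siconolfi extended it to interval graphs.

We determine the exact range of this identity: it holds for a labelled graph if and only if the labelling is a perfect elimination order, and up to isomorphism no other directed multigraph satisfies it. We deduce this from an identity valid for every directed multigraph, in which acyclic orientations are replaced by graphical parking functions. We also show that the interval graphs determine the transformation uniquely among linear operators. Finally we prove the conjectures of D'Adderio, Riccardi and Siconolfi on type 1 quasisymmetric power sums.
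\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{SW} Shareshian and Wachs refined the chromatic symmetric function of Stanley \cite{St95} to a quasisymmetric function $\chi_G[X;q]$, defined for any graph $G$ on the vertex set $[n]=\{1,\dots,n\}$ as a $q$-count of its proper colorings. Most of the attention has gone to the \emph{Dyck graphs}, i.e.\ the incomparability graphs of natural unit interval orders. For these $\chi_G[X;q]$ is symmetric, and its $e$-positivity has been proved at $q=1$ by Hikita \cite{Hi} and for general $q$ in the recent preprint \cite{OAI}.

Counting all the colorings of $G$, proper or not, gives a second quasisymmetric function $\LLT_G[X;q]$, which for a Dyck graph is a unicellular LLT symmetric function. Carlsson and Mellit \cite[Proposition~3.5]{CM} discovered that for Dyck graphs the two functions differ only by a plethystic substitution. Novelli and Thibon \cite{NT1,NT2} explained this with the Hopf algebra of Guay-Paquet \cite{GP} and lifted it to noncommuting variables, again for Dyck graphs. Oh and Yoon \cite{OY} recently gave a version for annular webs.

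The largest class of graphs for which, to our knowledge, the identity has been proved is the one in the main theorem of D'Adderio, Riccardi and Siconolfi \cite[Theorem~10.1]{DRS}. They call $G=([n],E)$ an \emph{interval graph} if $\{i,k\}\in E$ implies $\{i,j\}\in E$ for all $i<j<k$. Below $\rho$ and $\psi$ are the reversal and complement involutions of the algebra $\QSym$ of quasisymmetric functions.

\begin{theorem}[D'Adderio, Riccardi, Siconolfi]\label{thm:DRS}
Every interval graph $G$ on $n$ vertices satisfies
\begin{equation}\label{eq:CM}
(1-q)^n\rho\left((\psi\chi_G)\left[X\frac{1}{1-q}\right]\right)=\LLT_G[X;q].
\end{equation}
\end{theorem}

Their proof relies on a statistic of Kasraoui \cite{Ka} which is Mahonian only for interval graphs, and they report that in experiments their statements tend to fail outside this class \cite[Section~12]{DRS}. They also conjecture two expansions in the type 1 quasisymmetric power sums $\Psi_\alpha$ of \cite{BDHMN}, modelled on a theorem of Athanasiadis \cite{At}.

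\smallskip

In this article we find exactly when \eqref{eq:CM} is true, and what replaces it when it is false. Complete definitions are given in the following sections.

Call $G$ \emph{chordally labelled} if the smaller neighbors of each vertex form a clique, i.e.\ if the labelling is a perfect elimination order. The graphs admitting such a labelling are the chordal graphs. On $[n]$ there are at least $2^{\lfloor n^2/4\rfloor}$ chordally labelled graphs, against $n!$ interval graphs.

\begin{restated}{\ref{thm:graphs}}
For every graph $G$ on $[n]$, the left hand side of \eqref{eq:CM} minus the right hand side equals $(1-q)^n\sum_{\beta\vDash n}r_\beta(q)M_\beta$ with all $r_\beta(q)\in\NN[[q]]$. Moreover the following are equivalent:
\begin{enumerate}[(a)]
\item $G$ satisfies \eqref{eq:CM};
\item the coefficients of $M_{(n)}$ in the two sides of \eqref{eq:CM} agree at some real $q\in(0,1)$;
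\item $G$ is chordally labelled.
\end{enumerate}
\end{restated}

Both $\chi_D$ and $\LLT_D$ make sense for a digraph $D$, possibly with directed cycles and multiple arcs \cite{El,AP,AS}. This produces no further solutions.

\begin{restated}{\ref{thm:digraphs}}
A digraph satisfies \eqref{eq:CM} if and only if it is isomorphic to a chordally labelled graph.
\end{restated}

Both statements come from an identity that needs no hypothesis. Let $P_D(q)$ be the generating polynomial of the parking functions of $D$ in the sense of Postnikov and Shapiro \cite{PS}, let $D_\kappa$ consist of the arcs of $D$ that are monochromatic in the coloring $\kappa$, and set
\[
\Xi_D[X;q]:=\sum_{\kappa\in\Col(D)}q^{\coinv_D(\kappa)}P_{D_\kappa}(q)\,x_\kappa ,
\]
where the sum is over all colorings. For a graph, $P_{G_\kappa}(q)$ is just a product of $q$-integers. The following is our main result.

\begin{restated}{\ref{thm:main}}
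Every digraph $D$ on $n$ vertices satisfies
\[
(1-q)^n\rho\left(\Xi_D\left[X\frac{1}{1-q}\right]\right)=\LLT_D[X;q].
\]
\end{restated}

The proof is a bijection. It works one coloring at a time and with a separate parameter for each vertex (Corollary~\ref{cor:refined}), and it does not use Theorem~\ref{thm:DRS} or the identity of Carlsson and Mellit. The function $\psi\chi_D$ is given by the same formula as $\Xi_D$, with acyclic orientations in place of parking functions. Hence \eqref{eq:CM} comes down to comparing these two families, which is what the Pak--Stanley labelling does (see \cite{HP,Ma,MM}).

One could still hope to go beyond chordal graphs by changing the operator in \eqref{eq:CM}. This is impossible.

\begin{restated}{\ref{thm:unique}}
The operator in \eqref{eq:CM} is the only $\mathbb{Q}(q)$-linear operator on $\QSym_n$ that sends $\chi_G$ to $\LLT_G$ for every interval graph $G$ on $[n]$.
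\end{restated}

Lastly, in Theorem~\ref{thm:psi} we derive Conjectures~11.1 and~11.4 of \cite{DRS} from a theorem of Alexandersson and Sulzgruber \cite{AS}. The first of them turns out to hold precisely for the incomparability graphs of naturally labelled posets. So the identity and the conjecture have different ranges, whose intersection is the class of interval graphs.

\medskip

The article is structured as follows. Section~2 presents our classes of graphs, and Section~3 collects what we need about quasisymmetric functions. In Section~4 we express $\psi\chi_D$ through acyclic orientations, and in Section~5 we compare these with parking functions. Section~6 contains the bijection, from which in Section~7 we obtain Theorems~\ref{thm:main}, \ref{thm:graphs} and~\ref{thm:digraphs}. Section~8 is devoted to Theorem~\ref{thm:unique} and Section~9 to the expansions in the $\Psi_\alpha$. We close in Section~10 with some comments on what remains open.

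\section{Chordal graphs and digraphs}

We write $\NN=\{0,1,2,\dots\}$ and $[k]_q=1+q+\dots+q^{k-1}$. For $m\in\NN^V$ we set $|m|:=\sum_{v\in V}m(v)$.

A \emph{digraph} $D$ consists of a finite set $V$ of vertices and a finite multiset of \emph{arcs} $u\to v$ with $u\neq v$. Directed cycles, opposite arcs and multiple arcs are all allowed. Two vertices are \emph{adjacent} if some arc joins them. For $U\subseteq V$ we denote by $D[U]$ the induced subdigraph, and we set
\[
d_U(v):=\#\{\text{arcs }u\to v\text{ with }u\in U\},\qquad d(v):=d_V(v).
\]
Except when we pass to induced subdigraphs, $V=[n]$ with $n\geq1$.

A \emph{graph} is a simple graph $G=([n],E)$. We always regard it as a digraph, by reading the edge $\{i,j\}$ with $i<j$ as the arc $i\to j$.

\begin{definition}\label{def:classes}
Let $G=([n],E)$ be a graph, and let $i<j<k$ range over the triples with $\{i,k\}\in E$. We say that $G$ is
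\begin{enumerate}[(i)]
\item a \emph{Dyck graph} if $\{i,j\}$ and $\{j,k\}$ are always both edges;
\item an \emph{interval graph} if $\{i,j\}$ is always an edge;
\item \emph{chordally labelled} if $\{i,j\}$ is an edge whenever $\{j,k\}$ is;
\item an \emph{incomparability graph} if at least one of $\{i,j\}$ and $\{j,k\}$ is always an edge.
\end{enumerate}
\end{definition}

Write $u\prec v$ when $u<v$ and $\{u,v\}\notin E$. Condition (iv) says that $\prec$ is transitive, i.e.\ that $G$ is the incomparability graph of a naturally labelled poset. Directly from the definition, (ii) is the conjunction of (iii) and (iv). An abstract graph has a labelling satisfying (iii) if and only if it is chordal \cite{FG}.

\begin{example}
A tree whose labels increase away from the vertex $1$ is chordally labelled, because each vertex has at most one smaller neighbor. For instance $([4],\{12,13,24\})$ is chordally labelled, but it is not an interval graph. If the first $\lfloor n/2\rfloor$ vertices form a clique and the others are pairwise nonadjacent, then $G$ is chordally labelled whatever the remaining edges are. This gives the $2^{\lfloor n^2/4\rfloor}$ graphs mentioned in the introduction. The smallest graph violating (iii) is $\Lambda:=([3],\{13,23\})$.
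\end{example}

A digraph is \emph{in-complete} if distinct vertices $u,w$ are adjacent whenever there are arcs $u\to v$ and $w\to v$. A graph is in-complete exactly when it is chordally labelled. The directed cycles, and more generally the circular analogues of Dyck graphs studied in \cite{El,AP}, are in-complete.

\section{Quasisymmetric functions and plethysm}

We use the conventions of \cite[Section~3]{DRS}, and we refer to \cite[Section~7.19]{EC2} for background. Let $\QSym_n$ be the space of homogeneous quasisymmetric functions of degree $n$ in $x_1,x_2,\dots$ over $\mathbb{Q}(q)$. It has the monomial basis $M_\alpha$, indexed by the compositions $\alpha\vDash n$, and the fundamental basis $L_{n,S}$, indexed by the subsets $S\subseteq[n-1]$. We write $\ell(\alpha)$ for the length of $\alpha$, $\alpha^r$ for its reversal, and $\beta\succeq\alpha$ if $\beta$ is a coarsening of $\alpha$. The commuting linear involutions $\psi,\rho,\omega$ are given by
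\[
\psi L_{n,S}=L_{n,[n-1]\setminus S},\qquad \rho M_\alpha=M_{\alpha^r},\qquad \omega=\rho\psi .
\]

For $f\in\QSym_n$, the plethysm $f\left[X\frac1{1-q}\right]$ is the evaluation of $f$ at the alphabet $\{x_iq^j\mid i\geq1,\ j\geq0\}$, ordered lexicographically by the pairs $(i,j)$. The coefficients of $f$ are left untouched. We abbreviate
\[
\Theta(f):=(1-q)^n\rho\left(f\left[X\frac1{1-q}\right]\right),
\]
so that \eqref{eq:CM} reads $\Theta(\psi\chi_G)=\LLT_G$.

\begin{lemma}\label{lem:theta}
We have $\Theta(M_\alpha)=(1-q)^n\sum_{\beta\succeq\alpha}t_{\alpha\beta}(q)M_{\beta^r}$, where each $t_{\alpha\beta}$ is a rational function that expands in $\NN[[q]]$ and is positive for $0<q<1$. In particular $\Theta$ is invertible on $\QSym_n$.
\end{lemma}

\begin{proof}
Given $\beta\succeq\alpha$, cut $\alpha$ into consecutive pieces $\alpha^{(i)}\vDash\beta_i$. Grouping the letters $x_iq^j$ by the index $i$ gives the formula with $t_{\alpha\beta}=\prod_iM_{\alpha^{(i)}}(1,q,q^2,\dots)$. For $\gamma=(\gamma_1,\dots,\gamma_k)$ we have
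\[
M_\gamma(1,q,q^2,\dots)=\frac1{1-q^{\gamma_1+\dots+\gamma_k}}\prod_{j=2}^k\frac{q^{\gamma_j+\dots+\gamma_k}}{1-q^{\gamma_j+\dots+\gamma_k}},
\]
which has the stated properties. Finally $\rho\Theta$ is triangular with nonzero diagonal.
\end{proof}

For $\kappa:[n]\to\mathbb{Z}_{>0}$ set $x_\kappa:=\prod_vx_{\kappa(v)}$. Suppose that a weight $w(\kappa)\in\mathbb{Z}[q]$ depends only on the relative order of $\kappa(1),\dots,\kappa(n)$, ties included. Then $w$ makes sense for maps from $[n]$ to any totally ordered set, and $f=\sum_\kappa w(\kappa)x_\kappa$ lies in $\QSym_n$. Indeed the maps with a given relative order contribute a multiple of a single $M_\alpha$, in any ordered alphabet. For the same reason
\begin{equation}\label{eq:weights}
\rho f=\sum_\kappa w(-\kappa)\,x_\kappa
\qquad\text{and}\qquad
f\left[X\frac1{1-q}\right]=\sum_\kappa x_\kappa\sum_{c\in\NN^n}q^{|c|}\,w\big((\kappa,c)\big),
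\end{equation}
where $(\kappa,c)$ is the map $v\mapsto(\kappa(v),c(v))$ into the lexicographically ordered set $\mathbb{Z}_{>0}\times\NN$.

For a poset $P$ on $[n]$ let $K_P$, respectively $K^<_P$, be the sum of $x_\kappa$ over the weakly, respectively strictly, order preserving maps $\kappa$. Fix a natural labelling of $P$. By Stanley's theory of $P$-partitions \cite[Corollary~7.19.5]{EC2}, $K_P$ is the sum of $L_{n,S}$ over the descent sets $S$ of the linear extensions, and $K_P^<$ is the same sum with each $S$ complemented. Hence, if $P^*$ denotes the dual poset,
\begin{equation}\label{eq:reciprocity}
\psi K_P^<=K_P\qquad\text{and}\qquad\omega K^<_P=K_{P^*}.
\end{equation}

\section{Colorings and acyclic orientations}

Let $D$ be a digraph. We denote by $\Col(D)$ the set of all \emph{colorings} $\kappa:V\to\mathbb{Z}_{>0}$, and by $\PC(D)$ the set of \emph{proper} ones, in which adjacent vertices get different colors. For a map $\kappa$ from $V$ to a totally ordered set, define $\sfa_\kappa=\sfa^D_\kappa\in\NN^V$ by
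\[
\sfa_\kappa(v):=\#\{\text{arcs }u\to v\text{ with }\kappa(u)<\kappa(v)\}.
\]
Let $D_\kappa$ be the digraph on $V$ formed by the arcs $u\to v$ of $D$ with $\kappa(u)=\kappa(v)$. For integer valued $\kappa$ put $\coinv_D(\kappa):=|\sfa_\kappa|$ and $\inv_D(\kappa):=|\sfa_{-\kappa}|$. Then
\[
\chi_D[X;q]:=\sum_{\kappa\in\PC(D)}q^{\coinv_D(\kappa)}x_\kappa
\qquad\text{and}\qquad
\LLT_D[X;q]:=\sum_{\kappa\in\Col(D)}q^{\inv_D(\kappa)}x_\kappa .
\]
For graphs these are the definitions of \cite{DRS}. Both functions are invariant under isomorphisms of digraphs.

Let $\AO(D)$ be the set of acyclic orientations of the simple graph underlying $D$. We identify $\theta\in\AO(D)$ with the partial order $<_\theta$ that it generates, and we set
\[
\sfa_\theta(v):=\#\{\text{arcs }u\to v\text{ of }D\text{ with }u<_\theta v\},
\qquad
A_D(q):=\sum_{\theta\in\AO(D)}q^{|\sfa_\theta|}.
\]
The next formula is standard (cf.\ \cite{St95,SW}, and \cite{NT2} for Dyck graphs). We recall the argument.

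\begin{proposition}\label{prop:psichi}
For every digraph $D$ we have $\chi_D=\sum_{\theta\in\AO(D)}q^{|\sfa_\theta|}K_\theta^<$ and
\begin{equation}\label{eq:psichi}
\psi\chi_D=\sum_{\kappa\in\Col(D)}q^{\coinv_D(\kappa)}A_{D_\kappa}(q)\,x_\kappa .
\end{equation}
\end{proposition}

\begin{proof}
A proper coloring $\kappa$ is strictly order preserving for exactly one $\theta\in\AO(D)$, and then $\sfa_\kappa=\sfa_\theta$. This proves the first formula, and \eqref{eq:reciprocity} gives $\psi\chi_D=\sum_\theta q^{|\sfa_\theta|}K_\theta$.

Now fix any $\kappa\in\Col(D)$. It is weakly order preserving for $\theta$ if and only if $\theta$ directs every edge with two different colors towards the larger one. Such a $\theta$ is determined by its restriction $\theta'\in\AO(D_\kappa)$. Every $\theta'$ occurs, because a directed cycle of the extended orientation would have to be monochromatic. Since $\sfa^D_\theta=\sfa^D_\kappa+\sfa^{D_\kappa}_{\theta'}$, we get \eqref{eq:psichi}.
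\end{proof}

\section{Parking functions and quasisymmetric functions}

\begin{definition}
A \emph{parking function} of the digraph $D$ is an $f\in\NN^V$ such that every nonempty $T\subseteq V$ contains a vertex $v$ with $f(v)\leq d_{V\setminus T}(v)$. We call $\PF(D)$ the set of these functions, and we put $P_D(q):=\sum_{f\in\PF(D)}q^{|f|}$.
\end{definition}

These are the $G$-parking functions of \cite{PS} for the digraph obtained by reversing $D$ and adding a root which receives one arc from each vertex. The choice $T=\{v\}$ gives $f(v)\leq d(v)$, so $P_D$ is a polynomial, and clearly $P_D(0)=1$.

Notice that $f\in\PF(D_\kappa)$ if and only if the restriction of $f$ to each color class $U$ is in $\PF(D[U])$. In one direction take $T\subseteq U$. In the other, intersect $T$ with a class that it meets.

\begin{lemma}\label{lem:box}
Suppose that every arc $u\to v$ of $D$ has $u<v$, as is the case for a graph. Then $f\in\PF(D)$ if and only if $f(v)\leq d(v)$ for all $v$. Hence $P_D(q)=\prod_v[d(v)+1]_q$.
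\end{lemma}

\begin{proof}
We have seen that the condition is necessary. It is sufficient because $v=\min T$ satisfies $d_{V\setminus T}(v)=d(v)$.
\end{proof}

\begin{definition}
The \emph{parking quasisymmetric function} of a digraph $D$ is
\begin{equation}\label{eq:Xi}
\Xi_D[X;q]:=\sum_{\kappa\in\Col(D)}q^{\coinv_D(\kappa)}P_{D_\kappa}(q)\,x_\kappa .
\end{equation}
\end{definition}

For a graph $G=([n],E)$, Lemma~\ref{lem:box} turns this into
\[
\Xi_G[X;q]=\sum_{\kappa\in\Col(G)}q^{\coinv_G(\kappa)}\prod_{v=1}^n\big[1+\#\{u<v\mid\{u,v\}\in E,\ \kappa(u)=\kappa(v)\}\big]_q\;x_\kappa .
\]

\begin{remark}
An increasing spanning forest of a graph is a choice of at most one smaller neighbor for each vertex. So $P_{G_\kappa}(1)$ counts the increasing spanning forests $F$ of $G$ on whose trees $\kappa$ is constant, and $\Xi_G[X;1]=\sum_Fp_{\lambda(F)}$, where $\lambda(F)$ lists the sizes of the trees. For Dyck graphs, sums of this kind are the subject of \cite{AN}.
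\end{remark}

In view of \eqref{eq:psichi} and \eqref{eq:Xi} we have to compare $A_D$ with $P_D$. The map $\theta\mapsto\sfa_\theta$ is a case of the generalized Pak--Stanley labelling. For graphs the next proposition is known: see \cite{HP,Ma} for surjectivity, \cite{MM} for injectivity, and \cite{HS} for the related count of increasing forests. We include a proof, which also covers the digraphs that we need.

\begin{proposition}\label{prop:PakStanley}
For every digraph $D$, the rule $\theta\mapsto\sfa_\theta$ defines a map $\AO(D)\to\PF(D)$.
\begin{enumerate}[(i)]
\item If $D$ is in-complete, the map is injective.
\item If $D$ is a graph, the map is surjective, and it is injective only if $D$ is chordally labelled.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a nonempty $T$, let $v$ be a $\theta$-minimal element of $T$. The arcs counted by $\sfa_\theta(v)$ start outside $T$, so $\sfa_\theta\in\PF(D)$.

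(i) Suppose that $\theta\neq\theta'$ and $\sfa_\theta=\sfa_{\theta'}$. Fix a bijection $h:V\to[n]$ which is increasing for $\theta$. Among the arcs whose endpoints are ordered differently by $\theta$ and $\theta'$, choose $u\to v$ with $|h(u)-h(v)|$ maximal. This arc is counted by exactly one of the equal numbers $\sfa_\theta(v)$ and $\sfa_{\theta'}(v)$, so some arc $w\to v$ is counted only by the other one. Thus $u<v<w$ holds in one of the orders $\theta,\theta'$, and $w<v<u$ holds in the other. As $D$ is in-complete, $u$ and $w$ are adjacent. They are ordered differently by $\theta$ and $\theta'$, and $|h(u)-h(w)|>|h(u)-h(v)|$, a contradiction.

(ii) Given $f\in\PF(D)$, build a word by inserting $1,2,\dots,n$ in turn, placing $v$ so that exactly $f(v)$ of its $d(v)$ smaller neighbors are to its left. Ordering each edge as in the final word gives $\theta$ with $\sfa_\theta=f$.

If $D$ is not chordally labelled, take $i<j<k$ such that $\{i,k\}$ and $\{j,k\}$ are edges and $\{i,j\}$ is not. Consider two words that begin with $i\,k\,j$ and $j\,k\,i$ respectively, and then list the other vertices in the same order. They give different orientations. For both, $\sfa_\theta$ takes the values $0,0,1$ at $i,j,k$, and its values at the other vertices also agree.
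\end{proof}

\begin{corollary}\label{cor:compare}
If $D$ is in-complete, then the monomial coefficients of $\Xi_D-\psi\chi_D$ lie in $\NN[q]$. If $G$ is a graph, then those of $\psi\chi_G-\Xi_G$ lie in $\NN[q]$. They all vanish when $G$ is chordally labelled, and otherwise the coefficient of $M_{(n)}$ is nonzero.
\end{corollary}

\begin{proof}
Being in-complete and being a graph are both inherited by $D_\kappa$. So we can apply Proposition~\ref{prop:PakStanley} to each term of \eqref{eq:psichi} and \eqref{eq:Xi}. The coefficient of $M_{(n)}$ in $\psi\chi_G-\Xi_G$ is $A_G-P_G$.
\end{proof}

\section{A fundamental bijection}

Our main identity rests on the following decomposition of an arbitrary vector of nonnegative integers. Its basic step is familiar from Dhar's burning algorithm \cite{Dh}, and from the decomposition of an integer sequence into a maximal parking function and a remainder used by Kung and Yan \cite{KY}.

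\begin{theorem}\label{thm:bijection}
For every digraph $D$ with vertex set $V$, the map
\[
\{(c,f)\mid c\in\NN^V,\ f\in\PF(D_c)\}\longrightarrow\NN^V,\qquad(c,f)\longmapsto c+\sfa_c+f
\]
is a bijection.
\end{theorem}

\begin{proof}
Fix $m\in\NN^V$. We show that $m$ has exactly one preimage, by induction on $|V|+|m|$. The case $V=\varnothing$ is trivial, so let $V\neq\varnothing$.

Call $S\subseteq V$ \emph{heavy} if $m(v)>d_{V\setminus S}(v)$ for all $v\in S$. The empty set is heavy. Since $d_{V\setminus S}(v)$ weakly decreases as $S$ grows, a union of heavy sets is heavy. So there is a largest heavy set $S^*$.

Let $S$ be heavy and $U=V\setminus S$. For a nonempty $T\subseteq U$, the set $S\cup T$ is heavy if and only if $m(v)>d_{U\setminus T}(v)$ for all $v\in T$, because the vertices of $S$ satisfy their condition automatically. Therefore
\begin{equation}\label{eq:heavy}
S=S^*\iff m|_U\in\PF(D[U]).
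\end{equation}

Now let $(c,f)$ be a preimage of $m$. Put $U=c^{-1}(0)$, $S=V\setminus U$ and $c'=c|_S-1$. On $U$ both $c$ and $\sfa_c$ vanish, so $m|_U=f|_U\in\PF(D[U])$. For $v\in S$ we have $\sfa^D_c(v)=d_U(v)+\sfa_{c'}^{D[S]}(v)$, whence
\begin{equation}\label{eq:step}
m(v)-1-d_U(v)=c'(v)+\sfa_{c'}^{D[S]}(v)+f(v)\geq0 .
\end{equation}
So $S$ is heavy, and $S=S^*$ by \eqref{eq:heavy}. Moreover \eqref{eq:step} says that $(c',f|_{S^*})$ is a preimage, for the digraph $D[S^*]$, of the vector $m'\in\NN^{S^*}$ defined by
\[
m'(v):=m(v)-1-d_{V\setminus S^*}(v).
\]

Conversely let $(c',f')$ be a preimage of $m'$ for $D[S^*]$. Set $c=c'+1$ and $f=f'$ on $S^*$, and set $c=0$ and $f=m$ elsewhere. Then $f\in\PF(D_c)$ by \eqref{eq:heavy}, and $c+\sfa_c+f=m$. Hence the preimages of $m$ are in bijection with those of $m'$. Finally $|S^*|+|m'|\leq|m|<|V|+|m|$, so the induction hypothesis applies to $m'$.
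\end{proof}

\begin{example}
Take $\Lambda=([3],\{13,23\})$ and $m=(0,2,4)$. The largest heavy set is $\{2,3\}$, on which $m'=(1,2)$. At the next step $\{2,3\}$ is again heavy and leaves $(0,1)$, for which only the empty set is heavy. So $c=(0,2,2)$, $\sfa_c=(0,0,1)$ and $f=(0,0,1)$.
\end{example}

Let $q_1,\dots,q_n$ be variables and write $\bq^m:=\prod_vq_v^{m(v)}$. For a map $\kappa$ from $[n]$ to a totally ordered set define
\[
W_D(\kappa):=\bq^{\sfa_\kappa}\sum_{f\in\PF(D_\kappa)}\bq^f .
\]

\begin{corollary}\label{cor:refined}
For every digraph $D$ on $[n]$ and every $\kappa\in\Col(D)$,
\[
\prod_{v=1}^n(1-q_v)\sum_{c\in\NN^n}\bq^c\,W_D\big((\kappa,c)\big)=\bq^{\sfa_\kappa}.
\]
\end{corollary}

\begin{proof}
Put $H=D_\kappa$. By the definition of the lexicographic order, $\sfa^D_{(\kappa,c)}=\sfa^D_\kappa+\sfa^H_c$ and $D_{(\kappa,c)}=H_c$. Applying Theorem~\ref{thm:bijection} to $H$ we get
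\[
\sum_c\bq^c\,W_D\big((\kappa,c)\big)
=\bq^{\sfa^D_\kappa}\sum_c\sum_{f\in\PF(H_c)}\bq^{c+\sfa^H_c+f}
=\bq^{\sfa^D_\kappa}\sum_{m\in\NN^n}\bq^m ,
\]
and the last sum equals $\prod_v(1-q_v)^{-1}$.
\end{proof}

\section{The main identity}

We can now prove the three theorems announced first in the introduction.

\begin{theorem}\label{thm:main}
Every digraph $D$ on $n$ vertices satisfies
\[
(1-q)^n\rho\left(\Xi_D\left[X\frac{1}{1-q}\right]\right)=\LLT_D[X;q].
\]
\end{theorem}

\begin{proof}
The weight of $\kappa$ in \eqref{eq:Xi} is $W_D(\kappa)$ at $q_1=\dots=q_n=q$. So the second formula in \eqref{eq:weights} and Corollary~\ref{cor:refined} give
\[
(1-q)^n\,\Xi_D\left[X\frac1{1-q}\right]=\sum_{\kappa\in\Col(D)}q^{\coinv_D(\kappa)}x_\kappa .
\]
By the first formula in \eqref{eq:weights}, applying $\rho$ replaces $\coinv_D$ with $\inv_D$.
\end{proof}

\begin{remark}
Reducing a plethysm to specializations on the color classes is the idea behind the proof of Novelli and Thibon for Dyck graphs \cite{NT1}, which then appeals to Kasraoui's theorem. Here Theorem~\ref{thm:bijection} takes over the role of that theorem. Since Corollary~\ref{cor:refined} holds for each $\kappa$ separately, the displayed formula in the proof remains true when $x_\kappa$ is read as the word $x_{\kappa(1)}\cdots x_{\kappa(n)}$ in noncommuting variables and the plethysm is defined by \eqref{eq:weights}.
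\end{remark}

\begin{theorem}\label{thm:graphs}
For every graph $G$ on $[n]$, the left hand side of \eqref{eq:CM} minus the right hand side equals $(1-q)^n\sum_{\beta\vDash n}r_\beta(q)M_\beta$ with all $r_\beta(q)\in\NN[[q]]$. Moreover the following are equivalent:
\begin{enumerate}[(a)]
\item $G$ satisfies \eqref{eq:CM};
\item the coefficients of $M_{(n)}$ in the two sides of \eqref{eq:CM} agree at some real $q\in(0,1)$;
\item $G$ is chordally labelled.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:compare} we have $\psi\chi_G-\Xi_G=\sum_\alpha b_\alpha M_\alpha$ with $b_\alpha\in\NN[q]$. By Theorem~\ref{thm:main} the difference in the statement is $\Theta(\psi\chi_G-\Xi_G)$. Lemma~\ref{lem:theta} then gives the first assertion, with $r_{(n)}=\sum_\alpha b_\alpha t_{\alpha,(n)}$.

If $G$ is chordally labelled, all the $b_\alpha$ vanish, so (c) implies (a). Obviously (a) implies (b). If $G$ is not chordally labelled, then $b_{(n)}\neq0$, hence $r_{(n)}(q)>0$ for all $q\in(0,1)$, and (b) fails.
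\end{proof}

\begin{example}
For $\Lambda=([3],\{13,23\})$ we have $A_\Lambda=(1+q)^2$ and $P_\Lambda=1+q+q^2$, while $\Lambda_\kappa$ has at most one edge when $\kappa$ is not constant. So $\psi\chi_\Lambda-\Xi_\Lambda=qM_{(3)}$, and
\[
\Theta(\psi\chi_\Lambda)=\LLT_\Lambda+\frac{q(1-q)^3}{1-q^3}\,M_{(3)}.
\]
\end{example}

\begin{theorem}\label{thm:digraphs}
A digraph satisfies \eqref{eq:CM} if and only if it is isomorphic to a chordally labelled graph.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:graphs} it is enough to show that a digraph $D$ satisfying \eqref{eq:CM} is isomorphic to a graph. As $\Theta$ is invertible, Theorem~\ref{thm:main} gives $\psi\chi_D=\Xi_D$.

Comparing the coefficients of $M_{(n)}$ we find $A_D(0)=P_D(0)=1$. So there is $\theta\in\AO(D)$ with $\sfa_\theta=0$, which means that $v<_\theta u$ for every arc $u\to v$. After renumbering the vertices along a linear extension of $\theta^*$, every arc $u\to v$ has $u<v$.

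It remains to exclude multiple arcs, so let $n\geq2$ and compare the coefficients of $x_1^2x_2\cdots x_{n-1}$ at $q=1$. A coloring $\kappa$ contributing to them has exactly one pair of vertices of the same color, and every pair arises in this way. If $k$ arcs join that pair, then $P_{D_\kappa}(1)=k+1$ by Lemma~\ref{lem:box}, while $A_{D_\kappa}(1)=\min(k+1,2)$. Hence the two coefficients agree only if $k\leq1$ for all pairs.
\end{proof}

For in-complete digraphs, Corollary~\ref{cor:compare} shows that the error in \eqref{eq:CM} has the opposite sign to the one in Theorem~\ref{thm:graphs}, and Theorem~\ref{thm:main} computes it.

\begin{example}
Let $C$ be the directed cycle on $n\geq3$ vertices. Its parking functions are the vectors in $\{0,1\}^n$ with at least one zero, so $P_C=(1+q)^n-q^n$, whereas $A_C=(1+q)^n-q^n-1$. For nonconstant $\kappa$ the digraph $C_\kappa$ is a union of directed paths, so $A_{C_\kappa}=P_{C_\kappa}$. Therefore $\Xi_C=\psi\chi_C+M_{(n)}$ and
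\[
\Theta(\psi\chi_C)=\LLT_C-\frac{(1-q)^n}{1-q^n}\,M_{(n)}.
\]
\end{example}

\begin{example}
Let $D$ arise from an undirected graph by replacing each edge with two opposite arcs. Then $\inv_D(\kappa)$ is the number of edges whose endpoints have different colors. So $\LLT_D$ is a renormalization of Stanley's Tutte symmetric function \cite{St98}, and Theorem~\ref{thm:main} applies to it as well.
\end{example}

\section{Uniqueness of the transformation}

For $S\subseteq[n-1]$ let $T_S$ be the threshold graph on $[n]$ whose edges are the pairs $\{i,j\}$ with $i\in S$ and $j>i$. It is an interval graph.

\begin{proposition}\label{prop:basis}
The functions $\chi_{T_S}[X;q]$, for $S\subseteq[n-1]$, form a basis of $\QSym_n$.
\end{proposition}

\begin{proof}
There are $2^{n-1}=\dim\QSym_n$ of them, and their monomial coefficients are polynomials in $q$. So it suffices to prove that they are linearly independent at $q=0$.

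Let $S=\{s_1<\dots<s_k\}$, put $s_0=0$ and $s_{k+1}=n$, and let $\gamma(S)$ be the composition with parts $s_j-s_{j-1}$. The colorings contributing to $\chi_{T_S}[X;0]$ are those with $\kappa(i)>\kappa(j)$ whenever $i\in S$ and $j>i$. List the color classes of such a coloring from the largest color to the smallest. The first class is contained in the interval $(s_0,s_1]$. If it fills this interval, then the second class is contained in $(s_1,s_2]$, and so on. Hence the sequence of the sizes of the classes is lexicographically at most $\gamma(S)$. Equality holds exactly when the classes are these intervals in this order, and such colorings do contribute. Thus
\[
\rho\chi_{T_S}[X;0]=M_{\gamma(S)}+(\text{a combination of }M_\beta\text{ with }\beta<_{\mathrm{lex}}\gamma(S)).
\]
Since the $\gamma(S)$ are distinct, these functions are linearly independent.
\end{proof}

\begin{theorem}\label{thm:unique}
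The operator in \eqref{eq:CM} is the only $\mathbb{Q}(q)$-linear operator on $\QSym_n$ that sends $\chi_G$ to $\LLT_G$ for every interval graph $G$ on $[n]$.
\end{theorem}

\begin{proof}
The operator $\Theta\psi$ has this property by Theorem~\ref{thm:graphs}, and any other one agrees with it on the basis of Proposition~\ref{prop:basis}.
\end{proof}

Combining this with Theorem~\ref{thm:digraphs}, a linear operator that works for all interval graphs works for all chordally labelled graphs and, up to isomorphism, for no other digraph.

\begin{remark}\label{rmk:tournament}
On the class of all digraphs, not even a nonlinear map sends $\chi_D$ to $\LLT_D$. Let $D$ be the tournament formed by a directed triangle and a fourth vertex with arcs to the other three, and let $D'$ be its reverse. Proper colorings of a tournament are injective, so $\chi_D=A_D(q)M_{(1^4)}$. Reversing the orientations shows that $A_D=A_{D'}$, hence $\chi_D=\chi_{D'}$. But the coefficient of $x_1x_2^3$ in the LLT function is $\sum_vq^{d(v)}$, which equals $1+3q^2$ for $D$ and $3q+q^3$ for $D'$.
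\end{remark}

\section{Expansions in the \texorpdfstring{$\Psi_\alpha$}{Psi basis}}

The type 1 quasisymmetric power sums of \cite{BDHMN} are the basis of $\QSym_n$ defined by
\[
\frac{\Psi_\alpha}{z_\alpha}=\sum_{\beta\succeq\alpha}\frac{M_\beta}{\prod_i\pi(\alpha^{(i)})},
\qquad
\pi(\gamma):=\prod_{j=1}^{\ell(\gamma)}(\gamma_1+\dots+\gamma_j).
\]
Here the $\alpha^{(i)}\vDash\beta_i$ are the consecutive pieces of $\alpha$, and $z_\alpha=\prod_ii^{m_i}m_i!$ if $\alpha$ has $m_i$ parts equal to $i$.

For a poset $P$ with $n$ elements and $\alpha\vDash n$, let $\mathcal{O}^*_\alpha(P)$ be the set of order preserving maps $g:P\to[\ell(\alpha)]$ such that each fiber $g^{-1}(i)$ has $\alpha_i$ elements and a unique minimal element. We use the following result of \cite{AS}, where it is also applied to show that $\omega\chi_D$ is $\Psi$-positive.

\begin{theorem}[Alexandersson, Sulzgruber]\label{thm:AS}
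Every poset $P$ with $n$ elements satisfies
\[
K_P=\sum_{\alpha\vDash n}\frac{\Psi_\alpha}{z_\alpha}\,|\mathcal{O}^*_\alpha(P)|.
\]
\end{theorem}

Let $G=([n],E)$ be a graph, and recall that $u\prec v$ means $u<v$ and $\{u,v\}\notin E$. In a word $w$ with distinct letters from $[n]$, a \emph{$G$-descent} is a position $r$ with $w_{r+1}\prec w_r$. A letter $w_r$ is a \emph{left-to-right $G$-maximum} if $w_s\prec w_r$ for all $s<r$, and it is \emph{nontrivial} if $r>1$. Cut $\sigma\in\mathfrak{S}_n$, written as a word, into consecutive segments of lengths $\alpha_1,\alpha_2,\dots$. Following \cite{SW,DRS}, we write $\sigma\in\mathcal{N}_{G,\alpha}$ if no segment contains a $G$-descent or a nontrivial left-to-right $G$-maximum.

Let $\widetilde{\inv}_G(\sigma)$ be the number of edges whose larger endpoint comes first in the word $\sigma$. For a coloring $\kappa$, let $\mathsf{Inv}_G(\kappa)$ and $\mathsf{CoInv}_G(\kappa)$ be the sets of edges counted by $\inv_G(\kappa)$ and $\coinv_G(\kappa)$. Viewing $\tau\in\mathfrak{S}_n$ as a proper coloring, set
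\[
\mathcal{Q}_\tau:=\sum_{\substack{\kappa\in\PC(G)\\ \mathsf{CoInv}_G(\kappa)=\mathsf{CoInv}_G(\tau)}}x_\kappa .
\]
For an interval graph, it is shown in \cite[Section~6]{DRS} that this is the function $\mathcal{Q}^{(G)}_{\Phi_G(\tau)}$ attached there to the increasing spanning forest $\Phi_G(\tau)$. So, for interval graphs, \eqref{eq:conjQ} and \eqref{eq:conjchi} below are respectively Conjecture~11.4 and Conjecture~11.1 of \cite{DRS}.

\begin{theorem}\label{thm:psi}
If $G$ is an incomparability graph, then for every $\tau\in\mathfrak{S}_n$
\begin{equation}\label{eq:conjQ}
\omega\mathcal{Q}_\tau=\sum_{\alpha\vDash n}\frac{\Psi_\alpha}{z_\alpha}\,\#\{\sigma\in\mathcal{N}_{G,\alpha}\mid\mathsf{CoInv}_G(\sigma^{-1})=\mathsf{Inv}_G(\tau)\}.
\end{equation}
Moreover a graph $G$ satisfies
\begin{equation}\label{eq:conjchi}
\omega\chi_G[X;q]=\sum_{\alpha\vDash n}\frac{\Psi_\alpha}{z_\alpha}\sum_{\sigma\in\mathcal{N}_{G,\alpha}}q^{\widetilde{\inv}_G(\sigma)}
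\end{equation}
if and only if it is an incomparability graph.
\end{theorem}

We first recall a standard way of encoding acyclic orientations by words. If $w$ lists a subset $B\subseteq[n]$, let $\eta_w\in\AO(G[B])$ order each edge as in $w$. The letter $w_r$ is minimal in $\eta_w$ if and only if it is adjacent to none of $w_1,\dots,w_{r-1}$. In particular left-to-right $G$-maxima are minimal.

\begin{lemma}\label{lem:words}
Let $G$ be an incomparability graph and let $w$ have no $G$-descent. Then the minimal elements of $\eta_w$ are the left-to-right $G$-maxima of $w$, and $w$ is the lexicographically first linear extension of $\eta_w$.
\end{lemma}

\begin{proof}
Let $w_r$ be minimal, so that for each $s<r$ either $w_s\prec w_r$ or $w_r\prec w_s$. Suppose that the second case occurs, and take the largest such $s$. Then $w_{s+1}=w_r$ or $w_{s+1}\prec w_r$. By transitivity $w_{s+1}\prec w_s$, which is a $G$-descent. So $w_r$ is a left-to-right $G$-maximum.

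It follows that $w_1$ is the smallest minimal element of $\eta_w$. Applying this to every suffix of $w$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:psi}]
Let $G$ be any graph. Given $\eta\in\AO(G)$ and $g\in\mathcal{O}^*_\alpha(\eta)$, a directed path between two vertices of a fiber $B$ stays in $B$. So the order induced on $B$ is the one generated by the orientation of $G[B]$. Let $\sigma(\eta,g)$ be the concatenation of the lexicographically first linear extensions of $g^{-1}(1),g^{-1}(2),\dots$. This word is a linear extension of $\eta$, so together with $\alpha$ it determines $\eta$ and $g$. Its segments have no $G$-descent, since swapping the two letters of a $G$-descent gives an earlier linear extension. They have no nontrivial left-to-right $G$-maximum, since this would be a second minimal element. We obtain an injection
\begin{equation}\label{eq:injection}
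\{(\eta,g)\mid\eta\in\AO(G),\ g\in\mathcal{O}^*_\alpha(\eta)\}\longrightarrow\mathcal{N}_{G,\alpha}.
\end{equation}

Suppose that $G$ is an incomparability graph, and let $\sigma\in\mathcal{N}_{G,\alpha}$. Let $g$ send each letter to the index of its segment. By Lemma~\ref{lem:words}, $g\in\mathcal{O}^*_\alpha(\eta_\sigma)$ and $\sigma=\sigma(\eta_\sigma,g)$. So \eqref{eq:injection} is a bijection, and for each $\eta$
\begin{equation}\label{eq:count}
|\mathcal{O}^*_\alpha(\eta)|=\#\{\sigma\in\mathcal{N}_{G,\alpha}\mid\eta_\sigma=\eta\}.
\end{equation}
Let $\theta$ be the acyclic orientation for which $\tau$ is order preserving. Then $\mathcal{Q}_\tau=K^<_\theta$, so $\omega\mathcal{Q}_\tau=K_{\theta^*}$ by \eqref{eq:reciprocity}. The condition $\mathsf{CoInv}_G(\sigma^{-1})=\mathsf{Inv}_G(\tau)$ says that, for each edge $\{i,j\}$ with $i<j$, the letter $i$ precedes $j$ in $\sigma$ exactly when $\tau(i)>\tau(j)$. This means $\eta_\sigma=\theta^*$. Now \eqref{eq:conjQ} follows from Theorem~\ref{thm:AS} and \eqref{eq:count}.

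For any graph, Proposition~\ref{prop:psichi}, \eqref{eq:reciprocity} and Theorem~\ref{thm:AS} give
\begin{equation}\label{eq:general}
\omega\chi_G=\sum_{\alpha\vDash n}\frac{\Psi_\alpha}{z_\alpha}\sum_{\theta\in\AO(G)}q^{|\sfa_\theta|}\,|\mathcal{O}^*_\alpha(\theta^*)|.
\end{equation}
Since $|\sfa_\theta|=\widetilde{\inv}_G(\sigma)$ whenever $\eta_\sigma=\theta^*$, for an incomparability graph \eqref{eq:count} turns \eqref{eq:general} into \eqref{eq:conjchi}.

Finally suppose that $G$ is not an incomparability graph, so that there are $i\prec j\prec k$ with $\{i,k\}\in E$. Take $\alpha=(3,1^{n-3})$ and any permutation $\sigma$ beginning with $k\,i\,j$. This segment has no $G$-descent and no nontrivial left-to-right $G$-maximum, so $\sigma\in\mathcal{N}_{G,\alpha}$. But both $k$ and $j$ are minimal in it, so $\sigma$ is not in the image of \eqref{eq:injection}. Hence at $q=1$ the coefficient of $\Psi_\alpha/z_\alpha$ is strictly larger in the right hand side of \eqref{eq:conjchi} than in \eqref{eq:general}.
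\end{proof}

Together with Theorem~\ref{thm:graphs} and Definition~\ref{def:classes}, this gives the precise sense in which the results of \cite{DRS} are tight.

\begin{corollary}
A graph satisfies both \eqref{eq:CM} and \eqref{eq:conjchi} if and only if it is an interval graph.
\end{corollary}

\section{Concluding comments}

In \cite[Section~12]{DRS} it is asked whether some quasisymmetric refinement of the elementary basis makes $\chi_G[X;q]$ positive for all interval graphs. Suppose that this means a basis $\{E_\alpha\}$, independent of $q$, in which the $E_\alpha$ indexed by the rearrangements of $\lambda$ add up to $e_\lambda$. Then the answer is negative. The claw $([4],\{12,13,14\})$ is an interval graph, and at $q=1$ its chromatic function is $e_{211}-2e_{22}+5e_{31}+4e_4$ \cite{St95}, in which $E_{(2,2)}$ has coefficient $-2$.

The analogous question in \cite{DRS} for $\LLT_G[X;q+1]$ is not affected by this example, and we leave it open. Theorem~\ref{thm:graphs} suggests asking it for all chordally labelled graphs.

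We also do not know whether the phenomenon of Remark~\ref{rmk:tournament} occurs for graphs, i.e.\ whether two graphs can have the same chromatic quasisymmetric function and different LLT functions. By Theorem~\ref{thm:graphs} they could not both be chordally labelled.

\end{document}
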